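\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ft}{\widetilde{\mathcal{F}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}[theorem]{Property}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem}{Problem}
\newtheorem{difficulty}{Difficulty}
\numberwithin{equation}{section}

\title[Magnetic breakdown]{Bloch electrons in a weak magnetic field:
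magnetic breakdown and the network of coupled orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an electron in a two-dimensional crystal, subject to a constant
magnetic field of small strength $h$ and to a periodic or incommensurate
modulation of size $\sqrt h$. This is the regime of \emph{magnetic breakdown},
in which Bragg reflection and tunneling have comparable probabilities. In 1962
Pippard proposed to describe it by waves on an infinite network of coupled
orbits. Under transversality assumptions, we prove that the rescaled
Schr\"odinger operator is approximated in the norm resolvent sense, with error
$O(h^{1/4})$, by a first-order operator on the Fermi curve with explicit
Landau--Zener vertex conditions. The magnetic flux may be rational or
irrational. We deduce that the network gives the spectrum and the dynamics near
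the Fermi energy, and we prove the Falicov--Stachowiak formula for the
oscillations of the density of states, including all phases.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the magnetic Schr\"odinger operator on $L^2(\R^2)$:
\begin{equation}\label{eq:H}
 H=H_0+\sqrt h\,W(x),\qquad H_0=\tfrac12\Pi^2+V(x),\qquad
 \Pi=-i\nabla+\tfrac h2(-x_2,x_1).
\end{equation}
The small parameter $h>0$ is the strength of the magnetic field. The crystal
potential $V$ is real, smooth and periodic with respect to a lattice $\LL$. The
modulation $W$ is real, and is a finite sum of plane waves multiplied by smooth
$\LL$-periodic functions. When $V=0$ and $W$ is periodic, \eqref{eq:H} is the
nearly free electron model of a simple metal. When $V\neq0$ it describes a metal
with a weak superlattice or density wave.

Fix a Fermi energy $E$. For $W=0$ the quasi-momentum of the electron moves along
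the Fermi curve $\F$. If $\F$ consists of closed orbits in a simple band, the
spectrum near $E$ concentrates on levels of spacing $\sim h$ given by Onsager's
rule, and the density of states oscillates periodically in $1/h$. This is the
origin of the de Haas--van Alphen effect. Its mathematical theory is due to
Guillot, Ralston and Trubowitz \cite{GRT} and to Helffer and Sj\"ostrand
\cite{HS}.

A Fourier component of $W$ with wavevector $Q$ couples the states $p$ and $p+Q$,
and opens a gap of order $\sqrt h$ where $\F$ crosses $\F-Q$. Cohen and Falicov
\cite{CF} observed that the field can drive an electron across such a gap, and
Blount \cite{Bl} found that $\sqrt h$ is the critical size. The orbit then
branches at every crossing. Pippard \cite{P1,P2} replaced $H$ by a model of waves
traveling on the resulting network. Falicov and Stachowiak \cite{FS} expressed the
density of states as a sum over the closed paths of the network. These
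descriptions, with the phase corrections found in \cite{Sl,AG}, are the standard
tools for interpreting experiments. To our knowledge neither has been proved for
the Schr\"odinger operator, even when $V=0$.

\begin{problem}
As $h\downarrow0$, does Pippard's network approximate \eqref{eq:H} near the
energy $E$, with an error which is small compared with the level spacing $h$? Is
the density of states given by the Falicov--Stachowiak sum?
\end{problem}

We answer both questions affirmatively when the crossings are simple and
transversal (Property \ref{prop:bragg}). For nearly free electrons this holds for
every smooth periodic $W$ of mean zero and all $E>0$ outside a discrete set. In
outline, the results are as follows; see Section \ref{sec:results} for precise
statements.
\begin{enumerate}
\item {\bf Validity of the network; Theorem \ref{th:main} and Corollary
\ref{cor:spec}:} There are an explicit self-adjoint first-order operator $D$ on
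$\F$ and an explicit identification $I$ under which the resolvents of $(H-E)/h$
and $D$ differ by $O(h^{1/4})$ in norm. The spectra of $H$ and $E+hD$ agree up to
$O(h^{5/4})$ in windows of size $O(h)$ about $E$. The two dynamics agree for
$o(h^{-1/4})$ cyclotron periods.
\item {\bf Oscillations of the density of states; Theorem \ref{th:trace}:} The
density of states of $H$, smoothed on the scale $h$, equals a sum over the closed
orbits of the network, up to an error $O(h^{1/4})$ times its mean size.
\end{enumerate}

The proof does not construct eigenfunctions. We take an arbitrary vector in the
range of the resolvent and show that it is close to a superposition of Bloch
wavepackets along $\F$, whose amplitude solves the network equation. At a crossing
we follow the two smooth branches and couple them in a layer of width $\sqrt h$,
as in Hagedorn \cite{Ha} and, for Bloch waves, Watson and Weinstein \cite{WW}. Our
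reduction to the Landau--Zener system is an explicit low-order variant of the
normal form of Colin de Verdi\`ere, Lombardi and Pollet \cite{CLP}. We also use a
two-scale calculus in the spirit of \cite{GMS}, integrals of coherent states as in
\cite{PU}, the comparison of operators on different spaces as in \cite{Po}, and
the algebraic description of the trace per unit area from \cite{Be}.

We do not treat three dimensions, saddle points of the band function, or points
where three branches meet. Our trace formula concerns the density of states, and
we do not differentiate it in $h$ to obtain the magnetization. We do not claim
that the exponent $1/4$ is optimal.

The closest rigorous results are those of Ralston \cite{Ra}, who constructed
asymptotic solutions near a single breakdown junction, and of Colin de Verdi\`ere
\cite{CdV}, who obtained Bohr--Sommerfeld phases to all orders for one-dimensional
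systems with finitely many avoided crossings. For systems with a coupling of order
$h$, see \cite{AF,HLT}. With finitely many crossings the quantization condition is
the vanishing of a finite determinant. The network of \eqref{eq:H} is infinite,
and in general it has no such reduction. The Peierls substitution
\cite{GMS,PST,CHP2} replaces a periodic magnetic operator by a matrix-valued
effective Hamiltonian, but leaves the analysis of its crossings to be done. Landau
levels at a Dirac point, where the Fermi curve shrinks to a point and no network
arises, are studied in \cite{BZ,CHP1}.

\subsection{Notation}
\begin{itemize}
\item We write $a\wedge b=a_1b_2-a_2b_1$ and $a^\perp=(-a_2,a_1)$. For functions
of $p\in\R^2$, $\{a,b\}=\partial_1a\,\partial_2b-\partial_2a\,\partial_1b$.
\item $\LL^*$ is the dual lattice and $\mathcal B=\R^2/\LL^*$ is the Brillouin
torus.
\item Inner products are antilinear in the first argument.
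\item For vectors and operators, $O(h^a)$ refers to the norm. The symbol
$O_{L^1}(h^a)$ refers to the $L^1$ norm. Throughout, $h$ is sufficiently small and
the constants $c,C>0$ are independent of $h$.
\end{itemize}

\section{Review of Floquet--Bloch theory and of the Landau Hamiltonian}

\subsection{Floquet--Bloch theory}
A function is \emph{of class} $L\in\mathcal B$ if it is $e^{iL\cdot x}$ times a
smooth $\LL$-periodic function. Let $\mathscr P$ be the space of finite sums of
such functions, with $\ip{g}{g'}$ the mean value of $\bar gg'$. Different classes
are orthogonal, and each is preserved by
\[
 \sH(p)=\tfrac12(p-i\nabla)^2+V-E .
\]
Let $\Ft$ be the set of $p\in\R^2$ for which $\sH(p)$ has a nonzero periodic null
vector. The \emph{Fermi curve} $\F$ is the image of $\Ft$ in $\mathcal B$.

\begin{property}[Regular Fermi curve]\label{prop:fermi}
$\F$ is not empty. At each point of $\Ft$, zero is a simple eigenvalue of $\sH(p)$
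on periodic functions, and the eigenvalue $\varepsilon(p)$ which continues it has
nonzero gradient.
\end{property}

Thus $\F$ is a finite disjoint union of smooth closed curves in $\mathcal B$. They
need not be contractible, so open orbits are allowed. We parametrize $\F$ by the
time $t$ of the flow
\[
 \dot p=(\nabla\varepsilon)^\perp,
\]
and write $T_\F=\int_\F dt$. The angle of $\dot p$ with a fixed direction is
denoted by $\vartheta$. Complex line bundles over circles are trivial, so near
$\Ft$ we can choose smooth normalized eigenfunctions $u_p$ with
$u_{p+G}=e^{-iG\cdot x}u_p$ for $G\in\LL^*$. The Bloch wave
$\Phi_p=e^{ip\cdot x}u_p$ is then well defined for $p\in\F$.

We use the Fredholm alternative in the following form.
\begin{itemize}
\item[(F)] Let $g_p$ be of class $L$ and smooth in $p$. If
$\ip{e^{iL\cdot x}u_{p+L}}{g_p}=0$ whenever $p+L\in\Ft$, then $\sH(p)r_p=g_p$ has
a solution of class $L$ which is smooth in $p$.
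\end{itemize}
Indeed, near $\Ft-L$ one divides the component along $e^{iL\cdot x}u_{p+L}$ by
$\varepsilon(p+L)$ and applies the reduced resolvent to the rest. Elsewhere
$\sH(p)$ is invertible on the class $L$.

\subsection{The lowest Landau level}\label{sec:landau}
The guiding center $X=x+\Pi^\perp/h$ commutes with $\Pi$, and
$[\Pi_1,\Pi_2]=-ih$, $[X_1,X_2]=i/h$. With $U_p=e^{ip\cdot X}$ we have
\[
 e^{ip\cdot x}=e^{ip\wedge\Pi/h}U_p,\qquad U_pU_{p'}=e^{-ip\wedge p'/2h}U_{p+p'} .
\]
Let $\K=\ker(\Pi^2-h)$ be the lowest Landau level, with projection $P_0$.

A unit vector $n$ defines coordinates $y=n\cdot p$, $\xi=p\wedge n$ in the
$p$-plane. By the Stone--von Neumann theorem we may identify $L^2(\R^2)$ with
$L^2(\R_y)\otimes\K$ so that $n\cdot\Pi=y$, $\Pi\wedge n=-ih\partial_y$, and $X$
acts on $\K$. If $\kappa\in\K$ and $p'$ has coordinates $(y',\xi')$, then
\begin{equation}\label{eq:packet}
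 (e^{ip'\cdot x}\kappa)(y)
 =(\pi h)^{-1/4}e^{i\xi'(y-y'/2)/h}\,e^{-(y-y')^2/2h}\,U_{p'}\kappa .
\end{equation}
In particular,
\begin{equation}\label{eq:overlap}
 P_0e^{iK\cdot x}\kappa=e^{-|K|^2/4h}U_K\kappa,\qquad K\in\R^2 .
\end{equation}

For a $\K$-valued function $f$ on a curve $p(t)$ we define
\begin{equation}\label{eq:nabla}
 \nabla_tf=U_p^*\Big(-i\partial_t-\frac{p\wedge\dot p}{2h}\Big)U_pf .
\end{equation}
Formally $\nabla_t=-i\partial_t+\dot p\cdot X$. Parallel transport from $s$ to $t$
is the unitary operator
\begin{equation}\label{eq:transport}
 \mathsf P(t,s)=e^{i\mathcal A(t,s)/h}\,U_{p(s)-p(t)},
\end{equation}
where $\mathcal A(t,s)$ is the signed area enclosed by the arc from $p(s)$ to
$p(t)$ and the chord back. Hence $\nabla_t$ is unchanged when the curve is
translated, and it is well defined on $\F$.

\subsection{Symbol calculus}
A \emph{symbol} is a smooth function $a_p(x)$, compactly supported in $p$, which
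takes values in finitely many classes of $\mathscr P$. Expanding
$a_p=\sum_K\hat a_K(p)e^{iK\cdot x}$, we set
\[
 \Op(a)=\sum_Ke^{iK\cdot x}\,\hat a_K^{\,w}(\Pi),
\]
where $w$ denotes Weyl quantization. The sum converges in norm. We use the same
notation for scalar functions $b(p)$ with bounded derivatives of all orders
$\ge1$. The semiclassical calculus \cite[Ch.~4]{Zw}, applied term by term, gives
\begin{equation}\label{eq:calculus}
\begin{gathered}
 W\Op(a)=\Op(Wa),\qquad
 \Op(a)e^{iK\cdot x}=\Op(e^{iK\cdot x}a_{\,\cdot\,+K}),\\
 (H_0-E)\Op(a)=\Op\big(\sH a-\tfrac{ih}2\{\sH,a\}\big)+O(h^2),\\
 \Op(a)\Op(b)=\Op\big(ab-\tfrac{ih}2\{a,b\}\big)+O(h^2).
\end{gathered}
\end{equation}

\section{Statement of results on magnetic breakdown}\label{sec:results}

\subsection{Bragg points}
Let $\Lambda=-\Lambda\subset\mathcal B$ be a finite set containing the classes
which occur in $W$.

\begin{property}[Breakdown Scenario]\label{prop:bragg}
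Property \ref{prop:fermi} holds, and:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $\ip{u_p}{Wu_p}=0$ on $\F$. This is automatic if $0\notin\Lambda$.
\item For every nonzero $L\in\Lambda\cup(\Lambda+\Lambda)$, all intersections of
$\F$ and $\F-L$ are transversal.
\item For every $p\in\F$ there is at most one nonzero $Q\in\Lambda$ with
$p+Q\in\F$.
\end{enumerate}
\end{property}

A point $\alpha\in\F$ for which such a $Q$ exists is a \emph{Bragg point}, and
$\alpha^*=\alpha+Q$ is its \emph{partner}. There are finitely many Bragg points,
and $\alpha^{**}=\alpha$. We set
\[
 m_\alpha=\ip{\Phi_{\alpha^*}}{W\Phi_\alpha},\qquad
 \nu_\alpha=\nabla\varepsilon(\alpha)\wedge\nabla\varepsilon(\alpha^*)\ne0,\qquad
 d_\alpha=|m_\alpha|^2/\nu_\alpha .
\]
Let $\Delta_\alpha\in(-\pi,\pi)$ be the angle from $\dot p(\alpha)$ to
$\dot p(\alpha^*)$. The \emph{transmission} and \emph{reflection amplitudes} are
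\begin{equation}\label{eq:tr}
 \mathsf t_\alpha=e^{-\pi|d_\alpha|},\qquad
 \mathsf r_\alpha=-i\,m_\alpha\sqrt{\frac{2\pi}{|\nu_\alpha|}}\;
 \frac{e^{-\pi|d_\alpha|/2}\,e^{i(\pi/4)\operatorname{sgn}\nu_\alpha}}
      {\Gamma(1-id_\alpha)}\Big(\frac{|\nu_\alpha|}h\Big)^{-id_\alpha}.
\end{equation}
Since $|\Gamma(1+id)|^2=\pi d/\sinh\pi d$, we have
$\mathsf t_\alpha^2+|\mathsf r_\alpha|^2=1$. Also
$\mathsf r_{\alpha^*}=-\overline{\mathsf r_\alpha}$.

\subsection{Examples}

\begin{example}[Nearly free electrons]
Let $V=0$ and $E=k^2/2>0$. Let $W=\sum W_Ge^{iG\cdot x}$ be smooth, of mean zero,
and periodic with respect to a lattice $\LL_0$. Take $\LL=\LL_0/N$ with $N$ a
large integer, and $\Lambda=\LL_0^*/\LL^*$. Then $\F$ is the circle $|p|=k$.
Property \ref{prop:bragg} holds unless $2k$ is the length of a vector of
$\LL_0^*$, or a circle of radius $k$ passes through three points of $\LL_0^*$.
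This excludes finitely many energies in any bounded interval. At a Bragg point
with wavevector $G$,
\[
 \mathsf t_\alpha^2=\exp\Big(-\frac{2\pi|W_G|^2}{|G|\sqrt{k^2-|G|^2/4}}\Big),
\]
which is Blount's breakdown probability.
\end{example}

\begin{example}[Density waves]
Let $V$ be such that $\F$ is one strictly convex curve, of diameter less than half
the length of the shortest nonzero vector of $\LL^*$. Let $W$ be a multiple of
$\cos(Q\cdot x)$. Then Property \ref{prop:bragg} holds for almost every $Q$.
Condition \textup{(A2)} follows from Sard's theorem for the map
$(p,p')\mapsto p'-p$ on $\F\times\F$. A failure of \textup{(A3)} would give three
collinear points on $\F$.
\end{example}

\subsection{The network operator}
Put $\HH=(H-E)/h$. An effective operator for $\HH$ has to deal with two
obstructions.

\begin{difficulty}
The modulation enters $\HH$ with size $h^{-1/2}$. Its second-order effect is
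therefore of order one along all of $\F$, and it is not integrable at the Bragg
points.
\end{difficulty}

\begin{difficulty}
Each reflection displaces the guiding center, and these displacements do not
commute. The electron can reach infinitely many different orbits.
\end{difficulty}

We resolve the first with a singular potential and renormalized boundary values.
We resolve the second by letting the amplitude on $\F$ take values in $\K$.

For $p\in\F$ not a Bragg point, (F) and (A1) provide $r\in\mathscr P$ with
$\sH(p)r=Wu_p$. Define
\[
 \Sigma(p)=-\ip{Wu_p}{r},\qquad
 \mu(p)=-i\ip{u_p}{\dot u_p}
 -\operatorname{Im}\ip{\partial_1u_p}{\sH(p)\partial_2u_p}.
\]
Both are real, and $\Sigma$ does not depend on the choice of $r$. The smooth
function $\mu$ is the usual sum of the Berry and orbital moment terms. The function
$\Sigma$ is the second-order energy shift. Near a Bragg point $\alpha=p(0)$, (F)
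gives
\[
 \Sigma=-\frac{|\ip{\Phi_{p+Q}}{W\Phi_p}|^2}{\varepsilon(p+Q)}+\text{smooth}
 =-\frac{d_\alpha}t+\text{smooth}.
\]

An \emph{edge} is a component of $\F$ with the Bragg points removed. On the edges,
for $f$ with $U_pf$ locally absolutely continuous, we set
\[
 D_0f=\nabla_tf+\tfrac12\dot\vartheta f,\qquad Df=D_0f+(\mu+\Sigma)f .
\]
On each arc between Bragg points, a unitary change of gauge turns $D$ into
$-i\partial_t$. Hence, if $f$ and $Df$ are square integrable, the following limits
exist in $\K$:
\[
 f(\alpha\pm)=\lim_{t\to0\pm}|t|^{-id_\alpha}f(p(t)),\qquad p(0)=\alpha .
\]

\begin{definition}[Network operator]
The domain of $D$ consists of all $f\in L^2(\F,dt;\K)$ such that $Df$ is square
integrable on the edges and, at every Bragg point,
\begin{equation}\label{eq:vertex}
 f(\alpha^*+)=\mathsf t_\alpha\,f(\alpha^*-)
 +e^{-i\Delta_\alpha/2}\,\mathsf r_\alpha\,f(\alpha-).
\end{equation}
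\end{definition}

The conditions \eqref{eq:vertex} map the incoming boundary values unitarily to the
outgoing ones, so $D$ is self-adjoint.

\subsection{The main theorems}
To an amplitude $f$ we associate a superposition of Bloch waves with envelopes in
the lowest Landau level:
\[
 (If)(x)=(4\pi h)^{-1/4}\int_\F|\dot p|^{1/2}\,\Phi_p(x)\,f(p)(x)\,dt .
\]

\begin{theorem}\label{th:main}
Assume Property \ref{prop:bragg}. Then $\|I\|\le C$ and, for $z=\pm i$,
\begin{gather}
 \big\|(I^*I-1)(D-z)^{-1}\big\|\le Ch^{1/4},\label{eq:isom}\\
 \big\|(\HH-z)^{-1}-I(D-z)^{-1}I^*\big\|\le Ch^{1/4}.\label{eq:main}
\end{gather}
\end{theorem}

\begin{corollary}\label{cor:spec}
Assume Property \ref{prop:bragg}.
\begin{enumerate}
\item Fix $M>0$. Every point of $[E-Mh,E+Mh]$ which lies in the spectrum of one of
the operators $H$, $E+hD$ is within $C_Mh^{5/4}$ of the spectrum of the other.
\item For all $t\in\R$,
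$\|(e^{-it\HH}I-Ie^{-itD})(D-i)^{-2}\|\le C(1+|t|)h^{1/4}$.
\end{enumerate}
\end{corollary}

A \emph{path} moves along $\F$ in the direction of increasing $t$. At each Bragg
point $\alpha$ it is either transmitted, or reflected to $\alpha^*$. Integrating
$\dot p$ along a path gives a continuous plane curve, which runs on Pippard's
network. A \emph{closed orbit} $\gamma$ is a periodic path whose plane curve
closes. Orbits are taken modulo the choice of starting point, and repetitions are
counted as separate orbits.

Let $T_\gamma$ be the period of $\gamma$ and $T_\gamma^\#$ its primitive period.
Let $\mathcal A_\gamma$ and $\operatorname{rot}\gamma$ be the signed area and the
rotation index of its plane curve. Its amplitude is
\begin{equation}\label{eq:amplitude}
 a_\gamma=(-1)^{\operatorname{rot}\gamma}
 \exp\Big(\frac{i\mathcal A_\gamma}h-i\oint_\gamma(\mu+\Sigma)\,dt\Big)
 \prod_{\text{transmissions}}\mathsf t_\alpha
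 \prod_{\text{reflections}}\mathsf r_\alpha .
\end{equation}
The integral is a finite part: one omits the times within $t_0$ of each Bragg
point, discards the multiple of $\log t_0$, and lets $t_0\downarrow0$.

For a Schwartz function $g$ let $\hat g(T)=\int g(\lambda)e^{iT\lambda}d\lambda$.
With $1_R$ the indicator function of $\{|x|<R\}$, the smoothed density of states is
\[
 \mathcal N_h(g)=\lim_{R\to\infty}\frac1{\pi R^2}
 \operatorname{Tr}\Big[1_R\,g\Big(\frac{H-E}h\Big)1_R\Big].
\]

\begin{theorem}[Falicov--Stachowiak formula]\label{th:trace}
Assume Property \ref{prop:bragg}. For every real Schwartz function $g$,
\begin{equation}\label{eq:FS}
 \frac{4\pi^2}h\,\mathcal N_h(g)=T_\F\,\hat g(0)
 +2\operatorname{Re}\sum_\gamma T_\gamma^\#\,\hat g(T_\gamma)\,a_\gamma+O(h^{1/4}).
\end{equation}
The sum is finite if $\hat g$ has compact support. In general the real part of the
sum is understood as the limit as $N\to\infty$ with $\hat g(T)$ replaced by
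$\zeta(T/N)\hat g(T)$, where $\zeta\in C_c^\infty(\R)$ is real, even, and equal to
$1$ near $0$.
\end{theorem}

\begin{remark}
For $g(\lambda)=[4\Theta\cosh^2(\lambda/2\Theta)]^{-1}$, the quantity
$\mathcal N_h(g)/h$ is the derivative of the electron density with respect to the
chemical potential at temperature $h\Theta$. In this case
$\hat g(T)=\pi\Theta T/\sinh(\pi\Theta T)$ is the Lifshitz--Kosevich factor.
\end{remark}

\section{Superpositions of wavepackets along the Fermi curve}

Amplitudes in the domain of $D$ jump and oscillate logarithmically at the Bragg
points. We measure them in the norm
\[
 \|f\|_*=\|f\|_{L^\infty}+\sup_{0<|s|\le1}|s|^{-1/2}
 \big\|\mathsf P(t,t+s)f(t+s)-f(t)\big\|_{L^2(dt)} .
\]
Multiplication by a fixed smooth function is bounded in this norm.

\begin{lemma}\label{lem:reg}
If $f$ and $Df$ are square integrable on the edges, then
$\|f\|_*\le C(\|f\|+\|Df\|)$. No vertex condition is needed.
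\end{lemma}

\begin{proof}
Normalize $\|f\|+\|Df\|=1$. On an edge,
$\big|\frac d{dt}\|f(t)\|\big|\le\|Df(t)\|$, so $\|f\|_{L^\infty}\le C$. The poles
of $\Sigma$ are simple. Hence the $L^2$ norm of $\nabla_tf$ over the points at
distance greater than $|s|$ from the Bragg points is at most $C|s|^{-1/2}$.
Integrating $\nabla_tf$ from $t$ to $t+s$ gives the required bound for $t$ at
distance greater than $2|s|$. The remaining $t$ form a set of measure $O(|s|)$.
\end{proof}

Let $\CC$ be a short arc of $\Ft$ or of a translate of $\Ft$. We identify functions
on $\CC$ with functions on the corresponding arc of $\F$. For $g$ a symbol, or
$g=1$, put
\[
 I_\CC[g]f=(4\pi h)^{-1/4}\int_\CC|\dot p|^{1/2}e^{ip\cdot x}g_p(x)f(p)\,dt .
\]

\begin{lemma}\label{lem:packets}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Uniformly over translates of $\CC$,
\[
 \|\Op(g)I_\CC[1]f-I_\CC[g]f\|\le Ch^{1/4}\|f\|_{L^\infty}.
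\]
Also $\|(H_0-E)If\|\le Ch^{1/4}\|f\|_{L^\infty}$.
\item $\|I\|\le C$. If $\CC\subset\Ft$ and the classes of $g$ lie in
$\{0\}\cup\Lambda\cup(\Lambda+\Lambda)$, then
\[
 \big\|I_\CC[g]^*If-\ip{g}{u}f\big\|_{L^2(\CC)}\le Ch^{1/4}\|f\|_* .
\]
In particular $\|I^*If-f\|\le Ch^{1/4}\|f\|_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\kappa\in\K$ be a unit vector. For scalar $b$, \eqref{eq:packet} and
Taylor's formula give $(\Op(b)-b(p))e^{ip\cdot x}\kappa=O(\sqrt h)$. The constant
is independent of $p$ and is bounded by finitely many derivatives of $b$. For
$p\in\F$ we also have
\[
 (H_0-E)\Phi_p\kappa=\tfrac h2\Phi_p\kappa-i\nabla\Phi_p\cdot\Pi\kappa=O(\sqrt h).
\]
Both claims follow on integrating in $t$.

(b) We may assume that $g$ has a single class $L$. Expand
$\overline{g_{p(t)}}\,u_{p(s)}$ in a Fourier series. By \eqref{eq:overlap}, the
kernel of $I_\CC[g]^*I$ is
\[
 \frac{|\dot p(t)|^{1/2}|\dot p(s)|^{1/2}}{\sqrt{4\pi h}}
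 \sum_{G\in\LL^*}b_G(t,s)\,e^{-|K_G|^2/4h}\,U_{K_G},\qquad K_G=p(s)-p(t)-L+G,
\]
with $\sum_G|b_G|\le C$. For $L=0$ its norm is at most
$Ch^{-1/2}e^{-c\operatorname{dist}(t,s)^2/h}$. Schur's test then gives
$\|I\|\le C$.

Suppose $L\ne0$. By (A2) there are finitely many pairs $(t_j,s_j)$ with
$p(s_j)=p(t_j)+L$ in $\mathcal B$, and $\min_G|K_G|$ is bounded below by a multiple
of the distance to these pairs. Hence
\[
 \|(I_\CC[g]^*If)(t)\|\le C\|f\|_{L^\infty}
 \Big(e^{-c/h}+\sum_je^{-c(t-t_j)^2/h}\Big).
\]
The $L^2$ norm is $O(h^{1/4})\|f\|_{L^\infty}$, and $\ip gu=0$ in this case.

Suppose $L=0$. Up to an exponentially small error we may keep only $s$ near $t$,
with $p(s)$ lifted near $p(t)$, and only the term $G=0$. There
$b_0=\ip{g_{p(t)}}{u_{p(s)}}$, and by \eqref{eq:transport}
$U_{K_0}=(1+O(|t-s|^3/h))\mathsf P(t,s)$. By Minkowski's inequality, replacing
$\mathsf P(t,s)f(s)$ by $f(t)$ costs at most
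\begin{equation}\label{eq:mink}
 Ch^{-1/2}\|f\|_*\int e^{-cs^2/h}|s|^{1/2}\,ds\le Ch^{1/4}\|f\|_*
\end{equation}
in $L^2$. The remaining scalar integral equals $\ip{g_{p(t)}}{u_{p(t)}}+O(\sqrt h)$.
\end{proof}

Lemmas \ref{lem:reg} and \ref{lem:packets}(b) prove \eqref{eq:isom}. We next
identify $I_\CC[1]f$ with a WKB state. Suppose that in the coordinates of Section
\ref{sec:landau} the arc $\CC$ is a graph $\xi=\xi_1(y)$ with $\sigma:=\dot y>0$.
Measure $\vartheta\in(-\pi/2,\pi/2)$ from $n$. Define an isometry from
$L^2(\CC,dt;\K)$ into $L^2(\R_y;\K)$ by
\[
 (Jf)(y)=\sigma^{-1/2}e^{i\vartheta/2}e^{iy\xi_1(y)/2h}\,U_pf(p),\qquad
 p=(y,\xi_1(y)).
\]
Since $p\wedge\dot p=\sigma(\xi_1-y\xi_1')$, differentiation and \eqref{eq:nabla}
give
\begin{equation}\label{eq:JD}
 h^{-1}\Op(\xi-\xi_1)\,J(\sigma^{1/2}f)=J(\sigma^{-1/2}D_0f).
\end{equation}

\begin{lemma}\label{lem:wkb}
If $f$ is supported in a fixed compact subset of the interior of $\CC$, then
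$\|I_\CC[1]f-Jf\|\le Ch^{1/4}\|f\|_*$.
\end{lemma}

\begin{proof}
Write $p'=(y',\xi_1(y'))$. By \eqref{eq:packet},
\[
 (I_\CC[1]f)(y)=\frac1{\sqrt{2\pi h}}\int
 e^{i\xi_1(y')(y-y'/2)/h}e^{-(y-y')^2/2h}\,U_{p'}f(p')\,
 \frac{|\dot p(y')|^{1/2}}{\sigma(y')}\,dy' .
\]
This is exponentially small away from the support of $f$. Replace $U_{p'}f(p')$ by
its value under parallel transport from $p$, which is
\[
 \exp\Big(\frac i{2h}\int_y^{y'}(\xi_1(r)-r\xi_1'(r))\,dr\Big)U_pf(p).
\]
The error is bounded by \eqref{eq:mink}. The total phase is now $h^{-1}$ times
\[
 \tfrac12y\xi_1(y)+\int_y^{y'}\xi_1'(r)(y-r)\,dr
 =\tfrac12y\xi_1(y)-\tfrac12\xi_1'(y)(y-y')^2+O(|y-y'|^3).
\]
The Gaussian integral produces the factor
$(1+i\xi_1')^{-1/2}|\dot p|^{1/2}\sigma^{-1}+O(\sqrt h)$. Since
$1+i\xi_1'=|\dot p|\sigma^{-1}e^{-i\vartheta}$, this is
$\sigma^{-1/2}e^{i\vartheta/2}+O(\sqrt h)$.
\end{proof}

\section{Proof of Theorem \ref{th:main} on the validity of the network}

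It remains to prove \eqref{eq:main}. Fix $z=\pm i$ and a unit vector $\phi$, and put
\[
 \psi=(\HH-z)^{-1}\phi,\qquad \phi'=\phi+z\psi .
\]
All estimates in this section are uniform in $\phi$. We have
\begin{equation}\label{eq:apriori}
 \|\psi\|\le1,\qquad (H-E)\psi=h\phi',\qquad (H_0-E)\psi=O(\sqrt h).
\end{equation}
We first reduce the theorem to three local statements.

\begin{proposition}\label{prop:reduce}
Let $\{\chi\}$ be a fixed finite family of real functions in $C_c^\infty(\R^2)$
whose $\LL^*$-translates sum to $1$ near $\Ft$. Let each be supported near a short
arc $\CC_\chi\subset\Ft$ containing $\Ft\cap\operatorname{supp}\chi$. Suppose that
there are functions $f_\chi$ supported in $\CC_\chi$, with sum $f$ on $\F$, such
that:
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $f$ is in the domain of $D$, and $\|f_\chi\|_*\le C$.
\item $\Op(\chi u)^*\psi=I_{\CC_\chi}[1]f_\chi+O(h^{1/4})$.
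\end{enumerate}
Then
\begin{equation}\label{eq:psiIf}
 \psi=If+O(h^{1/4}).
\end{equation}
Suppose in addition that:
\begin{enumerate}[label=\textup{(P\arabic*)},start=3]
\item Whenever $\|w\|_*\le1$,
$\ip w{Df_\chi}=\ip{I(\chi w)}{\phi'}-i\ip w{\dot\chi f}+O(h^{1/4})$.
\end{enumerate}
Then \eqref{eq:main} holds.
\end{proposition}

\begin{proof}
Let $\chi_M(p)=\chi_0(p/M)$, where $\chi_0\in C_c^\infty$ is real and equals $1$ on
the unit disc. Regard $\chi_M$ as a symbol which is constant in $x$. By (F) there is
a symbol $b$ with
\[
 \chi_M(p)=\sum_{\chi}\sum_{G\in\LL^*}
 \chi_M(p)\ip{u_p}1\,\chi(p-G)\,u_p+\sH(p)b_p ,
\]
and the sum is finite. We quantize this identity and apply its adjoint to $\psi$. By
\eqref{eq:calculus} and \eqref{eq:apriori}, $\Op(\sH b)^*\psi=O(\sqrt h)$. Moreover
$\Op(\chi(\cdot-G)u)^*=e^{iG\cdot x}\Op(\chi u)^*$. So (P2) and Lemma
\ref{lem:packets}(a) give, for fixed $M$,
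\[
 \Op(\chi_M)\psi=(4\pi h)^{-1/4}\int_{\Ft}
 \chi_M(p)\ip1{u_p}|\dot p|^{1/2}e^{ip\cdot x}f(p)\,dt+O(h^{1/4}).
\]
The same formula holds for $\Op(\chi_M)If$. This follows from Lemma
\ref{lem:packets}(a) and the rapidly convergent expansion
$\Phi_p=\sum_G\ip1{u_{p+G}}e^{i(p+G)\cdot x}$.

Thus $\psi_1=\psi-If$ satisfies $\Op(\chi_M)\psi_1=O(h^{1/4})$. It also satisfies
$(H_0-E)\psi_1=O(h^{1/4})$. Dividing $1-\chi_M$ by $|p|^2$ gives
\[
 \|\Op(1-\chi_M)\psi_1\|\le C(M^{-2}+h)\big(\|(H_0-E)\psi_1\|+\|\psi_1\|\big),
\]
with $C$ independent of $M\ge1$. Fixing $M$ large proves \eqref{eq:psiIf}.

Now sum (P3) over $\chi$. The terms containing $\dot\chi$ cancel. By
\eqref{eq:psiIf} and Lemma \ref{lem:packets}(b),
$\ip{Iw}\psi=\ip wf+O(h^{1/4})$. Hence
\[
 |\ip w{(D-z)f-I^*\phi}|\le Ch^{1/4}\|w\|_* .
\]
Take $w=(D-\bar z)^{-1}w_0$ with $w_0\in L^2$ arbitrary, and use Lemma
\ref{lem:reg}. This gives $f=(D-z)^{-1}I^*\phi+O(h^{1/4})$. Together with
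\eqref{eq:psiIf}, it proves \eqref{eq:main}.
\end{proof}

We now construct the functions $f_\chi$. We treat a pair of Bragg points first. The
other points of $\F$ are dealt with in Section \ref{sec:conclusion}.

\subsection{Reduction to the Landau--Zener system}
Label the pair so that $\nu:=\nu_\alpha>0$, and put $\delta=d_\alpha$. Lift $\alpha$
and $\alpha^*$ to $\Ft$, and let $Q=\alpha^*-\alpha\in\R^2$. For $p$ near $\alpha$
set
\[
 u_1=u_p,\quad u_2=e^{iQ\cdot x}u_{p+Q},\quad
 \varepsilon_1=\varepsilon(p),\quad\varepsilon_2=\varepsilon(p+Q),
\]
so that $\sH u_j=\varepsilon_ju_j$. The gradients of $\varepsilon_1$ and
$\varepsilon_2$ are independent, so we can choose $n$ with
$\partial_\xi\varepsilon_j>0$ for both $j$. In a small coordinate rectangle about
$\alpha=(y_0,\xi_0)$ we then have
\[
 \varepsilon_j=\sigma_jq_j,\qquad q_j=\xi-\xi_j(y),\qquad \sigma_j(p)>0 .
\]
We choose the rectangle so that both curves $\CC_j=\{q_j=0\}$ are graphs over its
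whole $y$-interval. These curves represent arcs of $\F$ about $\alpha$ and
$\alpha^*$, which we take to contain no other Bragg point. On $\CC_j$ we have
$\dot y=\sigma_j$, and at $\alpha$ we have $\nu=\sigma_1\sigma_2(\xi_1'-\xi_2')$.

Define smooth functions $S_j$, $\eta$ and $\beta$ of $y$ by
\[
 S_j=\int_{y_0}^y\xi_j,\qquad \tfrac12\eta^2=S_1-S_2,\quad\eta'>0,\qquad
 \beta=\beta_0\eta',\quad\beta_0=m_\alpha/\sqrt\nu .
\]
Then $|\beta_0|^2=\delta$, and $\beta=m_\alpha/\sqrt{\sigma_1\sigma_2}$ at $\alpha$.
We extend $\xi_j$ and $\beta$ to $\R$ so that they and all their derivatives are
bounded. Write $\beta_1=\beta$, $\beta_2=\bar\beta$, and let $k$ denote the index
different from $j$. Put
\[
 a_j^0=\sigma_j^{-1/2}u_j,\qquad b_j^0=\sigma_j^{1/2}u_j,\qquad
 \text{so that}\quad \sH a_j^0=q_jb_j^0 .
\]

After shrinking the rectangle, there are smooth $\mathscr P$-valued functions
$a_j^1,b_j^1$ with
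\begin{equation}\label{eq:homological}
 \sH a_j^1+Wa_j^0=q_jb_j^1+\beta_jb_k^0 .
\end{equation}
To see this for $j=1$, let $m=\ip{u_2}{Wu_1}$. By (F), (A1) and (A3) we have
$Wu_1=mu_2+\sH r$ with $r$ smooth and with classes in $\Lambda$. The function
$\sigma_1^{-1/2}m-\sigma_2^{1/2}\beta$ vanishes at $\alpha$, where $q_1$ and
$\varepsilon_2$ are local coordinates. It can therefore be written as
$\theta_1q_1+\theta_2\varepsilon_2$ with smooth $\theta_1,\theta_2$. Take
$a_1^1=-\sigma_1^{-1/2}r-\theta_2u_2$ and $b_1^1=\theta_1u_2$. For $j=2$ exchange
the indices.

Let $\chi$ be a real cutoff supported in the rectangle and equal to $1$ near
$\alpha$. Set
\begin{gather*}
 A_j=\Op\big(\chi(a_j^0+\sqrt h\,a_j^1)\big),\qquad
 B_j=\Op\big(\chi(b_j^0+\sqrt h\,b_j^1)\big),\\
 \ell_j=\chi\,(Wa_j^1-\beta_jb_k^1)
 -\tfrac i2\big(\{\sH,\chi a_j^0\}+\{q_j,\chi b_j^0\}\big).
\end{gather*}
By \eqref{eq:calculus} and \eqref{eq:homological},
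\begin{equation}\label{eq:intertwine}
 (H-E)A_j=B_j\Op(q_j)+\sqrt h\,B_k\,\beta_j(y)+h\Op(\ell_j)+O(h^{3/2}).
\end{equation}
The classes of $\ell_1$ and of $e^{-iQ\cdot x}\ell_2$ lie in
$\{0\}\cup(\Lambda+\Lambda)$.

\begin{lemma}\label{lem:sub}
Let $\rho_j=\sigma_j|\beta|^2/q_k$ on $\CC_j\setminus\{\alpha\}$. Then
$\Sigma+\rho_j$ extends smoothly to $\CC_j$, and on $\CC_j$
\[
 \sigma_j^{1/2}\ip{u_j}{\ell_j}=-i\dot\chi+\chi\,(\mu+\Sigma+\rho_j).
\]
For $j=2$, the functions $\mu$ and $\Sigma$ are evaluated at $p+Q$.
\end{lemma}

\begin{proof}
We work on $\CC_j\setminus\{\alpha\}$, where $q_j=0$ and $q_k\ne0$. There
\eqref{eq:homological} reads $\sH(\beta_ja_k^0/q_k-a_j^1)=Wa_j^0$. By the definition
of $\Sigma$,
\[
 \ip{a_j^0}{Wa_j^1}=\Sigma/\sigma_j+\beta_j\ip{a_j^0}{Wa_k^0}/q_k .
\]
Pairing equation \eqref{eq:homological} for the index $k$ with $a_j^0\in\ker\sH$
gives
\[
 \ip{a_j^0}{Wa_k^0}=q_k\ip{a_j^0}{b_k^1}+\bar\beta_j .
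\]
Together these show that
$\sigma_j\ip{a_j^0}{Wa_j^1-\beta_jb_k^1}=\Sigma+\rho_j$. The left side is smooth on
$\CC_j$.

For the brackets we drop the index $j$. On the curve,
$\{q,\cdot\}=\sigma^{-1}d/dt$ and $\ip u{(\nabla\sH)u}=\nabla\varepsilon$. The terms
containing $\dot\sigma$ cancel, and we find
\[
 \sigma^{1/2}\ip u{\{\sH,\chi\sigma^{-1/2}u\}+\{q,\chi\sigma^{1/2}u\}}
 =2\dot\chi+\chi\big(2\ip u{\dot u}+\ip u{\{\sH-\varepsilon,u\}}\big).
\]
Differentiating $(\sH-\varepsilon)u=0$ shows that
$\ip u{\{\sH-\varepsilon,u\}}
=-2i\operatorname{Im}\ip{\partial_1u}{\sH\partial_2u}$ on the curve. Multiplying the
last display by $-i/2$ therefore gives $-i\dot\chi+\chi\mu$.
\end{proof}

Let $\zeta(y)$ be a cutoff supported in the $y$-interval of the rectangle and equal
to $1$ near the projection of $\operatorname{supp}\chi$. Put
\[
 v_j=\zeta B_j^*\psi\in L^2(\R_y;\K).
\]
Apply the adjoint of \eqref{eq:intertwine} to $\psi$, and use \eqref{eq:apriori}. By
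\eqref{eq:calculus}, $(1-\zeta)\Op(a)^*$ and $\zeta'\Op(a)^*$ are $O(h)$ for any
symbol $a$ supported in $\operatorname{supp}\chi$. We obtain the ordinary
differential equations
\begin{equation}\label{eq:ode}
 (-ih\partial_y-\xi_j)v_j+\sqrt h\,\bar\beta_j\,v_k=hF_j,\qquad j=1,2,
\end{equation}
where $F_j$ is supported in $\operatorname{supp}\zeta$ and
\begin{equation}\label{eq:forcing}
 F_j=\Op(\chi a_j^0)^*\phi'-\Op(\ell_j)^*\psi+O(\sqrt h).
\end{equation}
In particular $\|F_j\|\le C$.

\subsection{The local amplitudes; verification of (P1) and (P2)}
Set $s=\eta(y)/\sqrt h$. The function $\beta$ was chosen so that the homogeneous part
of \eqref{eq:ode} is exactly the Landau--Zener system in the variable $s$. With $Z$
and $M_\pm$ as in Lemma \ref{lem:LZ}, a unitary fundamental matrix is
\[
 \mathcal U(y)=\operatorname{diag}(e^{iS_1/h},e^{iS_2/h})\,Z(s).
\]
For $\pm(y-y_0)>0$ we compare it with the unitary matrix
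\[
 \mathcal U_0(y)=\operatorname{diag}
 \big(e^{iS_1/h}|s|^{i\delta},\,e^{iS_2/h}|s|^{-i\delta}\big)M_\pm .
\]
By that lemma $|\mathcal U-\mathcal U_0|\le C(1+|s|)^{-1}$, so
\begin{equation}\label{eq:UU}
 \|\mathcal U-\mathcal U_0\|_{L^2(dy)}\le Ch^{1/4}.
\end{equation}

The function $\mathbf c=\mathcal U^{-1}v$ has compact support and satisfies
$\mathbf c'=i\,\mathcal U^{-1}F$. Hence it is continuous and uniformly bounded. Put
$\tilde v=\mathcal U_0\mathbf c$, and define $f_j$ on $\CC_j$ by
\[
 J_j(\sigma_j^{1/2}f_j)=\tilde v_j ,
\]
where $J_j$ is the isometry $J$ for the arc $\CC_j$. The functions $f_1$ and $f_2$
are the amplitudes which we attach to the cutoffs $\chi$ and $\chi(\cdot-Q)$. By
\eqref{eq:UU},
\begin{equation}\label{eq:vv}
 v=\tilde v+O(h^{1/4}).
\end{equation}

For $y\ne y_0$, differentiation gives
\[
 h^{-1}(-ih\partial_y-\xi_j)\tilde v_j
 =(-1)^{j-1}\delta\,\frac{\eta'}\eta\,\tilde v_j+(\mathcal U_0\mathcal U^{-1}F)_j .
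\]
Since $\eta\eta'=\xi_1-\xi_2$, the coefficient of $\tilde v_j$ equals
$\rho_j/\sigma_j$. By \eqref{eq:JD},
\begin{equation}\label{eq:fj}
 J_j\big(\sigma_j^{-1/2}(D_0-\rho_j)f_j\big)=(\mathcal U_0\mathcal U^{-1}F)_j
 =F_j+O_{L^1}(h^{1/4}).
\end{equation}
The last step uses \eqref{eq:UU} and the Cauchy--Schwarz inequality. The middle
expression is bounded in $L^2$, and $\Sigma+\rho_j$ is bounded. Thus
$\|Df_j\|\le C$, and Lemma \ref{lem:reg} gives $\|f_j\|_*\le C$.

We check the vertex conditions. If time on $\CC_j$ is measured from the crossing,
then $|s|/|t|\to(\nu\sigma_j/h\sigma_k)^{1/2}$ as $t\to0$. Letting $y\to y_0\pm$ in
the definition of $f_j$ gives
\[
 M_\pm\mathbf c(y_0)=e^{iy_0\xi_0/2h}\,U_\alpha
 \begin{pmatrix}
 e^{i\vartheta_1/2}(\nu\sigma_1/h\sigma_2)^{-i\delta/2}\,f_1(\alpha\pm)\\[2pt]
 e^{i\vartheta_2/2}(\nu\sigma_2/h\sigma_1)^{i\delta/2}\,f_2(\alpha^*\pm)
 \end{pmatrix}.
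\]
Here $\vartheta_2-\vartheta_1=\Delta_\alpha$, and $M_-$ is the identity. The second
row of $M_+$ gives
\[
 f_2(\alpha^*+)=e^{-\pi\delta}f_2(\alpha^*-)
 +e^{-i\Delta_\alpha/2}\,\varrho\,(\nu/h)^{-i\delta}f_1(\alpha-).
\]
By \eqref{eq:tr} and \eqref{eq:rho}, $\varrho(\nu/h)^{-i\delta}=\mathsf r_\alpha$, so
this is \eqref{eq:vertex}. The first row gives \eqref{eq:vertex} with $\alpha$ and
$\alpha^*$ exchanged. This is the part of (P1) which concerns our pair.

By \eqref{eq:vv} and Lemma \ref{lem:wkb},
$B_j^*\psi=I_{\CC_j}[1](\sigma_j^{1/2}f_j)+O(h^{1/4})$. Apply to this the
quantization of a compactly supported extension of $\sigma_j^{-1/2}$. By
\eqref{eq:calculus} and Lemma \ref{lem:packets}(a),
\begin{equation}\label{eq:P2}
 \Op(\chi u_j)^*\psi=I_{\CC_j}[1]f_j+O(h^{1/4}).
\end{equation}
For $j=1$ this is (P2). For $j=2$ it becomes (P2) after multiplication by
$e^{iQ\cdot x}$, because $e^{iQ\cdot x}\Op(\chi u_2)^*=\Op(\chi(\cdot-Q)u)^*$.

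\subsection{The remaining cutoffs; verification of (P3)}\label{sec:conclusion}
Near a point of $\F$ which is not a Bragg point, the same construction applies with
only the index $j=1$, in a rectangle free of Bragg points. By (F), equation
\eqref{eq:homological} can be solved there with $\beta=0$ and $b_1^1=0$. We have
$\rho_1=0$ and $\mathcal U=\mathcal U_0=e^{iS_1/h}$, and $\chi$ may be any real
cutoff supported in the rectangle.

By compactness, finitely many such cutoffs complete those at the Bragg points to a
partition of unity as in Proposition \ref{prop:reduce}. Then (P1) and (P2) hold, and
so does \eqref{eq:psiIf}.

It remains to prove (P3). Fix one cutoff, with its arc $\CC_j$ and amplitude $f_j$,
and let $\|w\|_*\le1$. We multiply $w$ by a cutoff on $\CC_j$ which equals $1$ above
$\operatorname{supp}\zeta$. This changes no term of (P3). Pair \eqref{eq:fj} with the
bounded function $J_j(\sigma_j^{1/2}w)$. Use Lemma \ref{lem:wkb}, then
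\eqref{eq:forcing}, Lemma \ref{lem:packets}(a) and \eqref{eq:psiIf}. Up to errors
$O(h^{1/4})$, we get
\begin{align*}
 \ip w{(D_0-\rho_j)f_j}
 &=\ip{I_{\CC_j}[1](\sigma_j^{1/2}w)}{F_j}\\
 &=\ip{I(\chi w)}{\phi'}-\ip{I_{\CC_j}[\ell_j](\sigma_j^{1/2}w)}{If}\\
 &=\ip{I(\chi w)}{\phi'}
   -\ip w{\big(i\dot\chi+\chi(\mu+\Sigma+\rho_j)\big)f}.
\end{align*}
The last line follows from Lemmas \ref{lem:packets}(b) and \ref{lem:sub}. For $j=2$
we apply the former on $\CC_2+Q\subset\Ft$, to the translate of
$e^{-iQ\cdot x}\ell_2$.

In the same way, pairing \eqref{eq:P2} with $J_jw$ gives
\[
 \ip w{f_j}=\ip{I(\chi w)}{If}+O(h^{1/4})=\ip w{\chi f}+O(h^{1/4}).
\]
We use this with $w$ replaced by $(\mu+\Sigma+\rho_j)w$, which is allowed by Lemma
\ref{lem:sub}, and add the result to the preceding identity. The sum is (P3). By
Proposition \ref{prop:reduce}, Theorem \ref{th:main} is proved. \qed

\section{Proofs of Corollary \ref{cor:spec} and Theorem \ref{th:trace} on the
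spectrum and the density of states}

\subsection{Spectrum, dynamics and functional calculus}
Let $\RR=(\HH-i)^{-1}$ and $\RR_D=(D-i)^{-1}$. Theorem \ref{th:main} implies that
\begin{equation}\label{eq:four}
 \RR I-I\RR_D,\qquad I^*\RR-\RR_DI^*,\qquad (1-II^*)\RR,\qquad (1-I^*I)\RR_D
\end{equation}
are all $O(h^{1/4})$. The same holds with $i$ replaced by $-i$.

Let $\lambda\in[-M,M]$ belong to the spectrum of $D$. Choose a unit vector $f$ with
$\|(\RR_D-(\lambda-i)^{-1})f\|\le h^{1/4}$. By \eqref{eq:four}, $\|If\|\ge1/2$ and
$(\RR-(\lambda-i)^{-1})If=O(h^{1/4})$. Since $\RR$ is normal, $\lambda$ is within
$C_Mh^{1/4}$ of the spectrum of $\HH$. The converse follows in the same way, with
$I^*$ in place of $I$. This proves part (1) of Corollary \ref{cor:spec}.

For part (2), note that
\[
 \frac d{ds}\,e^{-i(t-s)\HH}\,\RR I\RR_D\,e^{-isD}
 =ie^{-i(t-s)\HH}(I\RR_D-\RR I)e^{-isD}=O(h^{1/4}).
\]
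Integrate from $0$ to $t$, and use $\RR I\RR_D=I\RR_D^2+O(h^{1/4})$. \qed

Suppose now that $g(\lambda)=(\lambda-i)^{-2}g_0(\lambda)$ with
$\int(1+|t|)|\hat g_0(t)|\,dt<\infty$. Integrating part (2) against $\hat g_0$ and
using \eqref{eq:four} gives $g(\HH)I=Ig(D)+O(h^{1/4})$. By \eqref{eq:four} again,
\begin{equation}\label{eq:func}
 g(\HH)=Ig(D)I^*+O(h^{1/4}),\qquad I^*g(\HH)I=g(D)+O(h^{1/4}).
\end{equation}

\subsection{The trace per unit area}
Let $\kappa_x\in\K$ be the normalized reproducing kernel at $x$. Then
$\ip{\kappa_x}{U_K\kappa_x}=e^{-|K|^2/4h}e^{iK\cdot x}$. Taking the mean value in $x$
therefore defines a state $\tau$ on the $C^*$-algebra generated by the $U_K$,
$K\in\R^2$. It satisfies $\tau(U_K)=0$ for $K\ne0$, so it is a trace.

Cut $\F$ into finitely many arcs, with all Bragg points among the endpoints. Lift
each arc to $\Ft$ and replace $f$ by $U_pf$. In this way
\[
 L^2(\R^2)\oplus L^2(\F;\K)=\big(L^2(\R_y)\oplus L^2(\F)\big)\otimes\K .
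\]
Let $\mathfrak A$ be the closed span of the operators $k\otimes U_K$ with $k$
compact, and let $\mathcal T=\operatorname{Tr}\otimes\tau$. In the GNS representation
of $\tau$, the trace $\mathcal T$ extends to a normal semifinite trace. Hence the
associated Schatten norms $\|\cdot\|_q$ satisfy H\"older's inequality and
$\|B\|_6^6\le\|B\|^4\|B\|_2^2$; see \cite{FK}.

The operator $I$ belongs to $\mathfrak A$, by the Fourier expansion of $u_p$. So does
$\RR$, by a Neumann series about $\frac12\Pi^2$ for a spectral parameter of large
imaginary part, followed by the functional calculus.

To treat $D$, solve $i\partial_Tf=Df$ along characteristics. For $T>0$,
\begin{equation}\label{eq:paths}
 (e^{-iTD}f)(p)=\sum_\varpi a_\varpi\,U_{-K_\varpi}\,f(p_\varpi).
\end{equation}
The sum runs over the paths $\varpi$ of duration $T$ which end at $p$. The point
$p_\varpi$ is the start of $\varpi$, and $K_\varpi$ is the displacement of its plane
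curve. The scalar $a_\varpi$ is the product of the area phase in
\eqref{eq:transport}, the finite-part factor
$\exp(-i\int_\varpi(\dot\vartheta/2+\mu+\Sigma)\,dt)$, and the coefficients from
\eqref{eq:vertex}. Thus $|a_\varpi|\le1$.

The number of paths grows at most exponentially in $T$, uniformly in $h$. For large
$N$, the Laplace transform of \eqref{eq:paths} therefore expresses $(D-iN)^{-1}$ as a
sum of terms $k\otimes U_K$, one for each sequence of arcs, with
$\sum\|k\|_{HS}\le C$. Consequently
\begin{equation}\label{eq:HS}
 \RR_D\in\mathfrak A,\qquad\|\RR_D\|_2\le C .
\end{equation}

Let $Y=(\Pi^2+1)^{-1}$. Summing over the Landau levels gives $\|Y\|_2^2\le C/h$. For
$B\in\mathfrak A$ acting on $L^2(\R^2)$ we have
\[
 \lim_{R\to\infty}\frac1{\pi R^2}\operatorname{Tr}[1_RYBY1_R]
 =\frac h{2\pi}\,\mathcal T(YBY).
\]
Indeed, both sides are bounded by $\frac h{2\pi}\|Y\|_2^2\|B\|$ uniformly in $R$, so
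it suffices to take $B=k\otimes U_K$. By covariance under magnetic translations, the
kernel of $YBY$ on the diagonal is then a constant times $e^{iK\cdot x}$. For $K=0$
the constant is $\frac h{2\pi}\operatorname{Tr}(YkY)$. Since
$(\Pi^2+1)\RR\in\mathbb C+\mathfrak A$, the operator $g(\HH)$ has the form $YBY$ for
every Schwartz function $g$. Therefore the limit defining $\mathcal N_h(g)$ exists,
and
\begin{equation}\label{eq:NT}
 \mathcal N_h(g)=\frac h{2\pi}\,\mathcal T(g(\HH)).
\end{equation}

\subsection{Proof of Theorem \ref{th:trace}}
By \eqref{eq:apriori}, $\|(\Pi^2+1)\RR\|\le C$, so $\|\RR\|_2^2\le C/h$. With
\eqref{eq:main} and \eqref{eq:HS} this gives
\[
 \|\RR-I\RR_DI^*\|_6^6\le C(h^{1/4})^4\,h^{-1}\le C .
\]
Hence $\|\RR\|_6\le C$. Write $g=g_1g_2$ with $g_2(\lambda)=(1+\lambda^2)^{-3}$. Then
$\|g_2(\HH)\|_1\le C$, and $\|g_1(D)\|_1\le C$ by \eqref{eq:HS}. Applying
\eqref{eq:func} first to $g_1$ and then to $g_2$, we obtain
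\begin{equation}\label{eq:TT}
\begin{split}
 \mathcal T(g(\HH))&=\mathcal T\big(g_2(\HH)\,Ig_1(D)I^*\big)+O(h^{1/4})\\
 &=\mathcal T\big(I^*g_2(\HH)I\,g_1(D)\big)+O(h^{1/4})
 =\mathcal T(g(D))+O(h^{1/4}).
\end{split}
\end{equation}

We compute $\mathcal T(g(D))$ as in the trace formula for a quantum graph \cite{KS}.
Suppose first that $\hat g$ has compact support. We have
$g(D)=\frac1{2\pi}\int\hat g(T)e^{-iTD}dT$. By \eqref{eq:paths} and its adjoint, this
is a finite sum of terms $k\otimes U_K$. The total coefficient of $U_0$ is a trace
class operator, by \eqref{eq:HS}. Its kernel is bounded, and is continuous on each
product of open arcs. So its trace is the integral of this kernel over the diagonal.

On the diagonal, the path of duration zero contributes $\hat g(0)/2\pi$. A periodic
path $\varpi$ of duration $T>0$ contributes
$\hat g(T)a_\varpi\tau(U_{-K_\varpi})/2\pi$, and negative times contribute the complex
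conjugate. This vanishes unless $K_\varpi=0$, that is, unless $\varpi$ is a closed
orbit $\gamma$. In that case
\[
 \oint_\gamma\dot\vartheta\,dt+\sum_{\text{reflections}}\Delta_\alpha
 =2\pi\operatorname{rot}\gamma ,
\]
so $a_\varpi$ is the amplitude $a_\gamma$ of \eqref{eq:amplitude}. Integration over
the starting point gives the factor $T_\gamma^\#$. Thus
\[
 2\pi\,\mathcal T(g(D))=T_\F\,\hat g(0)
 +2\operatorname{Re}\sum_\gamma T_\gamma^\#\,\hat g(T_\gamma)\,a_\gamma .
\]
By \eqref{eq:HS}, $|\mathcal T(g(D))|\le C\sup(1+\lambda^2)|g(\lambda)|$. The identity
therefore extends to all real Schwartz functions, in the sense stated in the theorem.
Together with \eqref{eq:NT} and \eqref{eq:TT}, it proves \eqref{eq:FS}. \qed

\appendix
\section{The Landau--Zener connection formula}

The following is Zener's solution \cite{Ze}. We include the computation in order to
fix the phases.

\begin{lemma}\label{lem:LZ}
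Let $\beta_0\in\mathbb C$ and $\delta=|\beta_0|^2$. The system
\[
 \frac{dZ}{ds}=-i\begin{pmatrix}0&\bar\beta_0e^{-is^2/2}\\
 \beta_0e^{is^2/2}&0\end{pmatrix}Z
\]
has a unitary matrix solution such that, for $\pm s>0$,
\[
 Z(s)=\operatorname{diag}(|s|^{i\delta},|s|^{-i\delta})\,M_\pm+O\big((1+|s|)^{-1}\big).
\]
Here $M_-$ is the identity, and $M_+$ is the unitary matrix
\begin{equation}\label{eq:rho}
 M_+=\begin{pmatrix}e^{-\pi\delta}&-\bar\varrho\\ \varrho&e^{-\pi\delta}\end{pmatrix},
 \qquad
 \varrho=\beta_0\,e^{-i\pi/4}\,\frac{\sqrt{2\pi}\,e^{-\pi\delta/2}}{\Gamma(1-i\delta)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathscr D_a$ denote the parabolic cylinder function, and put
$\omega=e^{3\pi i/4}s$. Define
\[
 z_1=e^{-\pi\delta/4}e^{-is^2/4}\mathscr D_{i\delta}(\omega),\qquad
 z_2=\beta_0e^{-i\pi/4}e^{-\pi\delta/4}e^{is^2/4}\mathscr D_{i\delta-1}(\omega).
\]
The recurrence relations
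\[
 (e^{\omega^2/4}\mathscr D_a)'=ae^{\omega^2/4}\mathscr D_{a-1},\qquad
 (e^{-\omega^2/4}\mathscr D_{a-1})'=-e^{-\omega^2/4}\mathscr D_a
\]
show that $(z_1,z_2)$ solves the system. So does $(-\bar z_2,\bar z_1)$. We take these
as the columns of $Z$.

By \cite[\S\S16.5--16.52]{WhW}, as $|\omega|\to\infty$,
\[
 \mathscr D_a(\omega)\sim
 \begin{cases}
 \omega^ae^{-\omega^2/4},&\arg\omega=-\pi/4,\\[3pt]
 \omega^ae^{-\omega^2/4}
 -\dfrac{\sqrt{2\pi}}{\Gamma(-a)}\,e^{i\pi a}\,\omega^{-a-1}e^{\omega^2/4},
 &\arg\omega=3\pi/4,
 \end{cases}
\]
where each term has relative error $O(|\omega|^{-2})$. The two cases correspond to
$s\to-\infty$ and $s\to+\infty$, and they give the stated asymptotics. Finally,
$|z_1|^2+|z_2|^2$ is constant and tends to $1$ as $s\to-\infty$. Hence $Z$ and $M_+$
are unitary.
\end{proof}

\end{document}
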